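\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Law}{\operatorname{Law}}
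\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\title{A Criterion for Statistical Equilibrium\\ up to the Ballistic Scale\\ in a Crystal Coupled to a Scalar Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a harmonic crystal coupled to a Klein--Gordon field in any dimension $d\ge1$. The law of the initial state is only assumed to be $\Z^d$-invariant with finite mean energy density. We compare the law $\mu_t$ of the solution with a Gaussian measure in windows that grow with time, using the transport distance defined by the energy norm per cell. If the system has no flat bands, then $\mu_t$ approaches a centred Gaussian measure with a spectral density in all windows of diameter $o(t)$ if and only if two conditions hold. Given the Pinsker $\sigma$-algebra of the initial measure, the conditional mean must vanish, and the conditional correlations must have a nonrandom limit. The scale $o(t)$ is optimal. As a special case, the convergence theorem of Dudnikova and Komech is extended to these windows and to the energy topology, with no mixing rate and with the weakest possible condition on the dispersion relations.
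\end{abstract}

\section{Introduction}

The subject of this paper is the long-time behaviour of random solutions to the field--crystal system
\begin{equation}\label{sys}
\begin{aligned}
\ddot\psi(x,t)&=(\Delta-m_0^2)\psi(x,t)-\sum_{k\in\Z^d}u(k,t)\cdot R(x-k),&&x\in\R^d,\\
\ddot u(k,t)&=(\Delta_L-\nu_0^2)u(k,t)-\int R(x-k)\psi(x,t)\,dx,&&k\in\Z^d.
\end{aligned}
\end{equation}
Here $\psi$ is real, $u$ and $R$ take values in $\R^n$, $m_0,\nu_0>0$, and $\Delta_L$ is the lattice Laplacian. Let $\mu_t$ be the law of $Y(t)=(\psi,u,\pi,v)$, where $\pi=\dot\psi$ and $v=\dot u$.

Dudnikova and Komech \cite[Theorem A]{DK} proved that $\mu_t$ converges weakly to a Gaussian measure $\mu_\infty$, in weighted spaces of lower regularity than the energy space. Their initial measure is homogeneous and centred, and its Ibragimov--Linnik mixing coefficient satisfies $\int r^{d-1}\varphi^{1/2}(r)\,dr<\infty$. They also impose two conditions on the Bloch bands: the Hessians are nondegenerate almost everywhere ({\bf E1}), and no sum or difference of two bands is a nonzero constant ({\bf E2}).

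Theorems of this kind were obtained earlier for harmonic crystals \cite{LL,BPT,DKS} and for the Klein--Gordon equation \cite{DKKS}. Dudnikova later treated a crystal coupled to a wave field \cite{D16} and two-temperature initial measures for the field--crystal system \cite{D22,D24}. For quantum lattice systems the analogous phenomenon is called Gaussification \cite{GK,MS}. As far as we know, the results for the classical systems give only sufficient conditions on $\mu_0$, and describe only a fixed bounded part of space.

We determine how large a part of the system is in equilibrium at time $t$, and for which initial measures. For a finite set $\Lambda$ of cells, let $\rho_\Lambda(\mu,\mu')^2$ be the least mean squared energy norm, per cell of $\Lambda$, of the difference of two states with laws $\mu$ and $\mu'$. Our main result is a necessary and sufficient condition for
\begin{equation}\label{main}
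\rho_{\Lambda_t}(\mu_t,\mu_\infty)\to0\qquad\text{whenever }\operatorname{diam}\Lambda_t=o(t).
\end{equation}
No mixing or ergodicity is assumed. The condition involves only the first two conditional moments given the Pinsker $\sigma$-algebra $\cP$ of $\mu_0$, that is, its largest factor of zero entropy. If $\mu_0$ is mixing in the sense of ergodic theory and the bands satisfy a condition {\bf E} weaker than {\bf E1}--{\bf E2}, the criterion is simply
\[
\E[Y(0)\mid\cP]=0.
\]
We also show that $o(t)$ cannot be replaced by $ct$ for any $c>0$, and that {\bf E} is necessary.

The proof has three steps.

\noindent{\bf I.} Given $\cP$, the solution in a window of diameter $o(t)$ is asymptotically Gaussian. We approximate the data by martingale differences, using the perfect $\sigma$-algebras of Rokhlin--Sinai and Kami\'nski. This device comes from central limit theorems for Fourier transforms, due to Peligrad and Wu \cite{PW}, Cohen and Conze \cite{CC}, and Bj\"orklund \cite{Bj}. Those theorems concern a fixed number of linear functionals, whereas we need up to $o(t^d)$ functionals of about $t^d$ variables. The main technical ingredient is therefore a martingale central limit theorem that is uniform in the dimension (Proposition \ref{clt}). For independent summands, related bounds were proved in \cite{BG,EMZ}.

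\noindent{\bf II.} Local convergence of the conditional correlations implies their convergence in the whole window. The reason is that each part of the covariance either stays localized or leaves at a positive speed.

\noindent{\bf III.} Both conditions are necessary. The $\cP$-measurable information in the light cone has entropy $o(t^d)$, which is too little to be correlated with a Gaussian field in a cube of side $ct$.

Section 2 states the results. Sections 3 and 4 contain preliminaries. Steps I--III are carried out in Sections 5--7, and Section 8 proves sharpness. The appendices treat the dynamics and the Bloch bands.

\section{Main results}

\subsection{Notation}

Put $K=(0,1)^d$ and $\fe=H^1(K)\oplus\R^n\oplus L^2(K)\oplus\R^n$, with inner product $(\cdot,\cdot)$ and norm $|\cdot|$. A \emph{state} $Y=(\psi,u,\pi,v)$, with $\psi\in H^1_{\rm loc}$, is identified with the sequence
\[
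Y[k]=\bigl(\psi(k+\cdot),u(k),\pi(k+\cdot),v(k)\bigr)\in\fe,\qquad k\in\Z^d .
\]
Fix $\alpha<-d/2$. The phase space $\cE$ consists of the states with $\sum(1+|k|^2)^{\alpha}|Y[k]|^2<\infty$, and $\cE_0$ of those with $\sum|Y[k]|^2<\infty$. The shifts act by $(\tau_kY)[j]=Y[j+k]$. We write $B_L=\Z^d\cap[-L,L]^d$. For operators, $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ are the operator, Hilbert--Schmidt and trace norms.

Let $Su=\sum_ku(k)\cdot R(\cdot-k)$. We assume throughout:

\smallskip
\noindent{\bf R1.} $e^{\ve|x|}R\in L^2(\R^d)$ for some $\ve>0$.

\noindent{\bf R2.} $\cH=\begin{pmatrix}-\Delta+m_0^2&S\\ S^*&-\Delta_L+\nu_0^2\end{pmatrix}\ge\kappa^2$ for some $\kappa>0$.
\smallskip

These follow from the conditions of the same names in \cite{DK}. System \eqref{sys} defines a group $W(t)$ on $\cE$, which is uniformly bounded on $\cE_0$ (Appendix A).

Let $d\theta$ be the normalized measure on $\T^d=\R^d/2\pi\Z^d$, and put
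\[
\hat Y(\theta)=\sum_ke^{ik\theta}Y[k],\qquad \check g(k)=\int e^{-ik\theta}g(\theta)\,d\theta .
\]
Denote the Bloch bands of $\sqrt\cH$ by $\kappa\le\omega_1(\theta)\le\omega_2(\theta)\le\dots$, and set $\omega_{-l}=-\omega_l$. In the Bloch representation $W(t)$ is multiplication by
\begin{equation}\label{wt}
w_t(\theta)=\sum_{j\ne0}e^{it\omega_j(\theta)}p_j(\theta).
\end{equation}
Here $p_j(\theta)$ is the full spectral projection for the frequency $\omega_j(\theta)$ if $j$ is the index of least modulus with this frequency, and $p_j(\theta)=0$ otherwise. We use two conditions on the bands.

\smallskip
\noindent{\bf E0} (no flat bands). No $\omega_l$ is constant on a set of positive measure.

\noindent{\bf E.} No difference $\omega_j-\omega_{j'}$, $j,j'\in\Z\setminus\{0\}$, equals a nonzero constant on a set of positive measure.
\smallskip

Condition {\bf E0} is the case $j'=-j$ of {\bf E}, and {\bf E1}--{\bf E2} imply {\bf E}.

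\subsection{Random solution. Distance to equilibrium}

We call a Borel probability measure on $\cE$ \emph{homogeneous} if it is invariant under all $\tau_k$ and $\E|Y[0]|^2<\infty$. Let $\mu_0$ be homogeneous. Our probability space is $(\cE,\mu_0)$, with $Y_0$ the identity map and $Y(t)=W(t)Y_0$. For a sequence $X[k]=X[0]\circ\tau_k$ put $\nn{X}^2=\E|X[0]|^2$. A centred stationary sequence has a \emph{spectral density} $q$ if $\E\,X[k]\otimes X[0]=\check q(k)$ with $q\ge0$ and $\int\tr q\,d\theta<\infty$.

Let $\cW$ be the quadratic Wasserstein distance. For a finite nonempty $\Lambda\subset\Z^d$ define
\[
\rho_\Lambda(\mu,\mu')^2=\frac{\cW^2(\mu|_\Lambda,\mu'|_\Lambda)}{|\Lambda|}
=\inf\frac1{|\Lambda|}\,\E\sum_{k\in\Lambda}|Y[k]-Y'[k]|^2 ,
\]
where the infimum is over all couplings of $\mu$ and $\mu'$.

\begin{definition}
A family $(\Lambda_t)$ of finite nonempty sets is \emph{subballistic} if $\operatorname{diam}\Lambda_t=o(t)$. We say that $\mu_t$ \emph{equilibrates} if there is a homogeneous centred Gaussian measure $\gamma$ with a spectral density such that $\rho_{\Lambda_t}(\mu_t,\gamma)\to0$ as $t\to\infty$ for every subballistic family.
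\end{definition}

In that case
\begin{equation}\label{diag}
\lim_{c\to0}\limsup_{t\to\infty}\rho_{B_{ct}}(\mu_t,\gamma)=0,
\end{equation}
since otherwise some sequence $B_{c_it_i}$ with $c_i\to0$ would violate the definition.

\subsection{The Pinsker $\sigma$-algebra}

Let $\Ent$ denote Shannon entropy. The Pinsker $\sigma$-algebra $\cP$ of $\mu_0$ is the shift-invariant $\sigma$-algebra such that a finite-valued random variable $\xi$ is $\cP$-measurable exactly when
\begin{equation}\label{zero}
\Ent\bigl((\xi\circ\tau_k)_{k\in B_L}\bigr)=o(L^d),\qquad L\to\infty .
\end{equation}
Put $\bar Y=\E[Y_0\mid\cP]$, $Y^\circ=Y_0-\bar Y$ and $Y^\circ(t)=W(t)Y^\circ$. The conditional correlation matrices are
\[
Q_t(y)=\E\bigl[Y^\circ(t)[y]\otimes Y^\circ(t)[0]\bigm|\cP\bigr],\qquad y\in\Z^d .
\]
The criterion consists of two conditions.

\smallskip
\noindent{\bf P1.} $\bar Y=0$.

\noindent{\bf P2.} For all $y\in\Z^d$ and $z,z'\in\fe$, the random variable $(Q_t(y)z,z')$ converges in $L^1(\mu_0)$ to a constant as $t\to\infty$.
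\smallskip

By Lemma \ref{dens} below, $Y^\circ$ always has a spectral density $q_0$. Let $\mu_\infty$ be the homogeneous centred Gaussian measure with density
\begin{equation}\label{qinf}
q_\infty(\theta)=\sum_jp_j(\theta)\,q_0(\theta)\,p_j(\theta)^* .
\end{equation}
Under the hypotheses of \cite{DK} this is the limit measure found there.

\subsection{Main theorem}

Let $\mu_t^\cP$ be the conditional law of $Y(t)$ given $\cP$. For a measure $\mu$ with finite second moment, $\Gamma\mu$ denotes the Gaussian measure with the same mean and covariance.

\begin{thmA}
Let {\bf R1}, {\bf R2} and {\bf E0} hold, and let $\mu_0$ be any homogeneous measure.

(i) For every subballistic family, $\E\,\rho_{\Lambda_t}(\mu^\cP_t,\Gamma\mu_t^\cP)^2\to0$.

(ii) $\mu_t$ equilibrates if and only if {\bf P1} and {\bf P2} hold. In this case the limit is $\mu_\infty$, it is invariant under $W(t)$, and $\cW(\mu_t,\mu_\infty)\to0$ in the norm of $\cE$.

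(iii) If {\bf P2} holds, the distance to equilibrium is asymptotically the size of the conditional mean:
\[
\lim_{c\to0}\limsup_{t\to\infty}\Bigl|\rho_{B_{ct}}(\mu_t,\mu_\infty)-\nn{W(t)\bar Y}\Bigr|=0 .
\]
Moreover, $C^{-1}\nn{\bar Y}\le\nn{W(t)\bar Y}\le C\nn{\bar Y}$ for all $t$.
\end{thmA}

The next theorem makes the two conditions easy to check. The words ``ergodic'', ``mixing'' and ``eigenvalue'' refer to the action of the shifts on $(\cE,\mu_0)$. The tail $\sigma$-algebra is $\mathcal T=\bigcap_L\mathcal T_L$, where $\mathcal T_L=\sigma(Y_0[k]:k\notin B_L)$.

\begin{thmB}
(i) Under {\bf E}, condition {\bf P2} holds for every mixing homogeneous $\mu_0$.

(ii) Under {\bf E} and {\bf E1}, there is a countable set $\mathcal B\subset\T^d$ such that {\bf P2} holds for every ergodic homogeneous $\mu_0$ with no nonzero eigenvalue in $\mathcal B$. In particular, weak mixing suffices.

(iii) $\cP\subset\mathcal T$ up to null sets. Hence {\bf P1} holds if $\E[Y_0\mid\mathcal T]=0$.
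\end{thmB}

\begin{cor}\label{cor}
Under {\bf R1}, {\bf R2} and {\bf E}, a mixing homogeneous measure equilibrates if and only if $\E[Y_0\mid\cP]=0$. In particular, \eqref{main} holds for every centred homogeneous measure with trivial tail.
\end{cor}

The Ibragimov--Linnik and Rosenblatt conditions, with any rate, imply a trivial tail, and a trivial tail implies mixing. Thus the corollary contains Theorem A of \cite{DK} for homogeneous measures.

The last theorem shows that the scale and the conditions on the bands are optimal. For a compactly supported $U\in\cE_0$ and i.i.d.\ real variables $\xi_k$ with mean $0$ and variance $1$, consider
\begin{equation}\label{iid}
Y_0=\sum_k\xi_k\,\tau_{-k}U .
\end{equation}
These data have a finite range of dependence, so $\cP$ is trivial.

\begin{thmC}
Let {\bf R1} and {\bf R2} hold.

(i) If $U\ne0$ and $\xi_0$ is not Gaussian, then for every $c>0$
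\[
\liminf_{t\to\infty}\ \inf_{\gamma\ {\rm Gaussian}}\rho_{B_{ct}}(\mu_t,\gamma)>0 .
\]
If {\bf E0} fails, then for a suitable $U$ the same is true with a fixed cube in place of $B_{ct}$.

(ii) If {\bf E} fails, there are Gaussian data \eqref{iid} with smooth $U$ for which the finite-dimensional distributions of $Y(t)$ do not all converge.

(iii) Condition {\bf E0} holds if $\|S\|<1$. Among the couplings $gR$, $g\in\R$, that satisfy {\bf R2}, it fails for at most countably many. For all $d,n,m_0,\nu_0$ there is a smooth exponentially decaying $R$ that satisfies {\bf R2} and violates {\bf E0}.
\end{thmC}

\begin{remark}
The covariance and mixing together do not decide equilibration. The time-one horocycle map is mixing, with zero entropy and Lebesgue spectrum, so it generates a centred orthonormal stationary sequence of zero entropy. Place independent copies of it along the rows of $\Z^d$ as initial velocities. The resulting measure is mixing, has white-noise covariance, and satisfies $\bar Y=Y_0\neq0$. It does not equilibrate. If the velocities are multiplied by independent random signs, then $\E[Y_0\mid\mathcal T]=0$. The new measure has the same covariance and a nontrivial tail, and under {\bf E} it equilibrates.
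\end{remark}

\begin{remark}
We require $\mu_0$ itself to be shift-invariant, as in the introduction of \cite{DK}; the formal condition {\bf S1} there mentions only the covariance. We do not treat the two-temperature measures of \cite{D22,D24}. The necessity of {\bf P1} concerns growing windows, and we do not decide which data of zero entropy have a Gaussian limit in fixed windows.
\end{remark}

\section{Correlation matrices}

A \emph{stationary field} is a random state $X$ with $X[k]=X[0]\circ\tau_k$ and $\nn X<\infty$. Take $\chi\in C_0^\infty(\R^d)$ with $\sum_k\chi(\cdot-k)=1$. Let $\Xi$ be the state obtained from $X$ by multiplying its field components by $\chi$ and keeping only the atom at $0$. Then
\begin{equation}\label{rep}
X=\sum_k\tau_{-k}(\Xi\circ\tau_k).
\end{equation}
The state $\Xi$ is supported in a fixed cube, and $\|\Xi\|_{L^2(\mu_0;\cE_0)}\le C\nn X$. Conversely, any square integrable $\Xi$ supported in that cube defines a stationary field with $\nn X\le C\|\Xi\|_{L^2(\mu_0;\cE_0)}$.

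\begin{lemma}\label{stab}
$C^{-1}\nn X\le\nn{W(t)X}\le C\nn X$ for all $t$ and all stationary fields $X$.
\end{lemma}

\begin{proof}
Let $X^L$ be the part of \eqref{rep} with $k\in B_L$. The terms have bounded overlap, so
\[
\E\|W(t)X^L\|_{\cE_0}^2\le C\,\E\|X^L\|^2_{\cE_0}\le C|B_L|\,\nn X^2 .
\]
Fix $t$. By \eqref{LR}, $(W(t)(X-X^L))[x]\to0$ in $L^2(\mu_0)$ as $L\to\infty$, uniformly in $x\in B_{L/2}$. Summing over $x\in B_{L/2}$ and dividing by $|B_{L/2}|$ gives the upper bound. Applying it to $W(-t)$ gives the lower bound.
\end{proof}

We use the following theorem of Rokhlin and Sinai \cite{RS} ($d=1$) and Kami\'nski \cite{Kam}; see also \cite{KL,Bj}. Order $\Z^d$ lexicographically. \emph{Every measure-preserving $\Z^d$-action on a Lebesgue space has a $\sigma$-algebra $\cF_0$ with the following properties. The $\sigma$-algebras $\cF_k=\tau_k^{-1}\cF_0$ increase with $k$, generate the whole $\sigma$-algebra, have intersection $\cP$, and are continuous at every gap of the order.}

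Let $\cF_k^-=\cF_{k-(0,\dots,0,1)}$ and $\cK=L^2(\cF_0)\ominus L^2(\cF_0^-)$. The theorem gives
\begin{equation}\label{wold}
L^2(\mu_0)\ominus L^2(\cP)=\bigoplus_{k\in\Z^d}\cK\circ\tau_k .
\end{equation}
Bounded functions are dense in $\cK$, since the projection onto $\cK$ is a difference of two conditional expectations.

Consider fields of the form
\begin{equation}\label{elem}
X=\sum_k\sum_{i=1}^m D^i_k\,\tau_{-k}U_i,\qquad D_k=D\circ\tau_k ,
\end{equation}
where $D=(D^1,\dots,D^m)$ is a bounded random vector and the $U_i\in\cE_0$ have compact support. With $b=(\hat U_1,\dots,\hat U_m)$ and $b_t=w_tb$ we have
\begin{equation}\label{bt}
(W(t)X)[x]=\sum_k\check b_t(x-k)D_k,\qquad \sup_{t,\theta}\|b_t(\theta)\|<\infty .
\end{equation}
We call $X$ \emph{elementary} if the $D^i$ are orthonormal elements of $\cK$.

\begin{lemma}\label{approx}
In the norm $\nn\cdot$, the field $Y^\circ$ is a limit of elementary fields, and $\bar Y$ is a limit of fields \eqref{elem} with finite-valued $\cP$-measurable $D$.
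\end{lemma}

\begin{proof}
Expand $\Xi$ in \eqref{rep} in an orthonormal basis of the states supported in the fixed cube, and truncate. For $\bar Y$ the coefficients are $\cP$-measurable, and we approximate them by finite-valued ones. For $Y^\circ$ they are orthogonal to $L^2(\cP)$. By \eqref{wold} we approximate them by finite sums of shifts of bounded elements of $\cK$. The shifts can be absorbed into the $U_i$, and the $D^i$ can then be orthonormalized.
\end{proof}

Fix orthogonal projections $P_r$ of rank $r$ in $\fe$ that increase to the identity.

\begin{lemma}\label{dens}
The field $Y^\circ(t)$ has a spectral density $q_t=w_tq_0w_t^*$. The Ces\`aro means of $q_t$ converge to $q_\infty$ in the norm $\int\|\cdot\|_1d\theta$, and $q_\infty$ is the density of a homogeneous Gaussian measure on $\cE$. Moreover,
\begin{equation}\label{tail}
\lim_{r\to\infty}\sup_t\nn{(1-P_r)Y^\circ(t)}=0 .
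\end{equation}
\end{lemma}

\begin{proof}
For an elementary field, $W(t)X$ has density $b_tb_t^*$. Two elementary fields can be written with the same $D$, and then $\nn{X-X'}^2=\int\|b-b'\|_2^2\,d\theta$. Hence the densities $bb^*$ of fields approximating $Y^\circ$ converge in $\int\|\cdot\|_1d\theta$ to some $q_0$. Lemma \ref{stab} gives the formula for $q_t$.

For a.e.\ $\theta$, the function $t\mapsto q_t(\theta)$ is almost periodic in trace norm by \eqref{wt}. Its mean is $q_\infty(\theta)$, its range is precompact, and $\|q_t\|_1\le C\tr q_0$. Dominated convergence gives the Ces\`aro limit and \eqref{tail}.

In a finite window, the covariance $\check q_\infty$ is a limit of real covariances carried by the closed subspace in which the traces of $\psi$ on common faces agree. So the Gaussian sequence with this covariance is a.s.\ a state. It lies in $\cE$ because $\alpha<-d/2$.
\end{proof}

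We shall need three standard facts about Gaussian measures:
\begin{gather}
\cW(\Gamma\Law X,\Gamma\Law X')\le\|X-X'\|_{L^2},\label{G1}\\
\cW^2(N(0,C),N(0,C'))\le\|C^{1/2}-C'^{1/2}\|_2^2\le\|C-C'\|_1,\label{G2}\\
\cW^2(\mu,N(0,C))\le2\|C\|\,{\rm KL}(\mu\,\|\,N(0,C)).\label{G3}
\end{gather}
The first follows by applying $\Gamma$ to the joint law of $(X,X')$. The second contains the Powers--St\o rmer inequality \cite{PS}. The third is Talagrand's inequality \cite{Tal}, with KL the relative entropy.

\section{Spreading of wave packets}

By Appendix B, each $\omega_j$ is real-analytic on an open set of full measure, and under {\bf E0} all level sets of $\nabla\omega_j$ have measure zero. The next lemma is the familiar existence of an asymptotic velocity; cf.\ \cite{AK}.

\begin{lemma}\label{vel}
Let $\phi$ be real and analytic on an open set $\mathcal O\subset\T^d$ of full measure. Let $g\in L^2(\T^d)$ take values in a Hilbert space, and put $a_t=(e^{it\phi}g)^\vee$.

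(i) The measures $\sum_k|a_t(k)|^2\delta_{k/t}$ converge weakly to the image of $|g|^2d\theta$ under $\nabla\phi$.

(ii) If all level sets of $\nabla\phi$ are null, then $\sup_k\sum_{x\in\Lambda_t}|a_t(x-k)|^2\to0$ for every subballistic family.

(iii) If $g$ vanishes on the components of $\mathcal O$ on which $\phi$ is constant, then $\sum_{|y|\le L_t}|a_t(y)|^2\to0$ whenever $L_t=o(t)$.
\end{lemma}

\begin{proof}
By Parseval's identity and the continuity of translations in $L^2$,
\[
\sum_k|a_t(k)|^2e^{isk/t}=\int e^{it(\phi(\theta+s/t)-\phi(\theta))}\bigl(g(\theta+s/t),g(\theta)\bigr)\,d\theta\to\int e^{is\nabla\phi}|g|^2\,d\theta .
\]
This proves (i). In (ii) the limit measure has no atoms. In (iii) it has no atom at $0$, because $\nabla\phi\ne0$ a.e.\ on the other components. Both claims follow, since the diameters of the rescaled sets tend to zero.
\end{proof}

The partial sums of the series $b_t=\sum_je^{it\omega_j}p_jb$ are uniformly bounded and converge in $L^2(d\theta)$ uniformly in $t$ (Appendix A). Under {\bf E0}, Lemma \ref{vel}(ii) therefore gives
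\begin{equation}\label{spread}
\sup_k\sum_{x\in\Lambda_t}\|\check b_t(x-k)\|_2^2\to0
\end{equation}
for every subballistic family.

\section{A central limit theorem in growing dimension}

\begin{pro}\label{clt}
Fix a bounded $D\in\cK^m$ and $a>0$. There is a function $\ve(\delta)$, tending to $0$ as $\delta\to0$, with the following property. Let $N\ge1$, and let $A=(A_k):\ell^2(\Z^d;\R^m)\to\R^N$ satisfy $\|A\|\le a$ and $\|A_k\|_2\le\delta$ for all $k$. Then the conditional law $\mu$ of $T=\sum_kA_kD_k$ given $\cP$ satisfies
\[
\E\,\cW^2(\mu,\Gamma\mu)\le\ve(\delta)N .
\]
\end{pro}

\begin{proof}
By \eqref{G1} we may assume that only finitely many $A_k$ are nonzero. Put $a_k=\|A_k\|_2$, so that $\sum a_k^2\le a^2N$. Fix $\eta\in(0,1)$. Constants $C$ may depend on $D$, $a$ and $\eta$, but not on $A$ or $N$. Define
\[
V_k=\E[D_kD_k^T\mid\cF_k^-],\qquad \bar V_k=\E[D_kD_k^T\mid\cP],\qquad \tilde V_k=V_k-\bar V_k,
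\]
\[
C_k=\eta I+\sum_{j\ge k}A_j\bar V_jA_j^T,\qquad C_*=\eta I+\sum_jA_j\bar V_jA_j^T,\qquad M_{kj}=A_k^TC_k^{-1}A_j .
\]
The matrices in the second line are $\cP$-measurable, and
\begin{equation}\label{M}
\sum_j\|M_{kj}\|_2^2\le Ca_k^2,\qquad\|M_{kj}\|_2\le Ca_ka_j .
\end{equation}
Let $Z=T+\sqrt\eta\,G$, where $G$ is an independent standard Gaussian vector. Given $\cP$, it has covariance $C_*$ and density $p(z)=\E[\varphi_\eta(z-T)\mid\cP]$, where $\varphi_\eta$ is the density of $N(0,\eta I)$. We estimate
\[
\mathcal R=\E\,{\rm KL}\bigl(p\,\|\,N(0,C_*)\bigr)=\E\log p(Z)+\tfrac12\E\log\det(2\pi eC_*).
\]

\emph{Step (i): an exponential supermartingale.} For $z\in\R^N$ put
\[
h_k(z)=A_k^TC_k^{-1}\Bigl(z-\sum_{j<k}A_jD_j\Bigr),\qquad
\Phi(z)=\sum_k\Bigl(h_k\cdot D_k-\tfrac12h_k^TV_kh_k-c|h_k|^3\Bigr).
\]
For fixed $z$, the vector $h_k(z)$ is $\cF_k^-$-measurable. Since $D$ is bounded, Taylor's formula gives, for a suitable $c=c(D)$ and all $h$,
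\[
\log\E[e^{h\cdot D_k}\mid\cF_k^-]\le\tfrac12h^TV_kh+c|h|^3 .
\]
Hence $\E[e^{\Phi(z)}\mid\cP]\le1$ for each $z$. Integrating over $G$ first, we obtain
\[
\E\Bigl[e^{\Phi(Z)}\frac{p(Z)}{\varphi_\eta(Z-T)}\Bigr]=\E\int e^{\Phi(z)}p(z)\,dz\le1 .
\]
Now apply Jensen's inequality and use $\E\log\varphi_\eta(Z-T)=-\frac N2\log(2\pi e\eta)$. This gives
\begin{equation}\label{R}
\mathcal R\le\tfrac12\E\log\det(C_*/\eta)-\E\Phi(Z).
\end{equation}

\emph{Step (ii): cancellation of the main terms.} From now on
\[
h_k=h_k(Z)=\sum_{j\ge k}M_{kj}D_j+\sqrt\eta\,A_k^TC_k^{-1}G .
\]
Put $r_k=\tr(M_{kk}\bar V_k)\le Ca_k^2$. Martingale differences are orthogonal given $\cP$, so $\E[h_k\cdot D_k\mid\cP]=r_k$ and
\[
\E[h_kh_k^T\mid\cP]=A_k^TC_k^{-1}C_kC_k^{-1}A_k=M_{kk}.
\]
In particular $\E[h_k^T\bar V_kh_k\mid\cP]=r_k$. Burkholder's inequality and \eqref{M} give $\E|h_k|^3\le Ca_k^3$.

The determinant telescopes. For $\delta$ so small that all $r_k\le1/2$,
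\[
\log\det(C_*/\eta)=-\sum_k\log\det\bigl(I-\bar V_k^{1/2}M_{kk}\bar V_k^{1/2}\bigr)\le\sum_k(r_k+r_k^2).
\]
The terms $r_k$ cancel in \eqref{R}, and we are left with
\begin{equation}\label{R2}
\mathcal R\le C\delta N+\tfrac12\sum_k\E\,h_k^T\tilde V_kh_k .
\end{equation}

\emph{Step (iii): fluctuations of the conditional variance.} The matrix $\tilde V_k$ is bounded and $\cF_k^-$-measurable, and $\E[\tilde V_k\mid\cP]=0$. When we expand $h_k$, the cross terms vanish and $D_jD_j^T$ may be replaced by $V_j$. The terms containing $\bar V_j$ or $G$ have mean zero. Thus
\begin{equation}\label{fl}
\E\,h_k^T\tilde V_kh_k=\sum_{j\ge k}\E\tr\bigl(\tilde V_kM_{kj}\tilde V_jM_{kj}^T\bigr).
\end{equation}
Let $\ve'>0$. By \eqref{wold} there is a matrix $V'$, within $\ve'$ of $\tilde V_0$ in $L^2$, whose entries are finite sums of shifts of bounded elements of $\cK$. By \eqref{M}, replacing the first factor $\tilde V_k$ in \eqref{fl} by $V'_k=V'\circ\tau_k$ costs at most $C\ve'a_k^2$.

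Let $\Pi_l$ be the projection onto $\cK\circ\tau_l$. For a bounded $\zeta\in\cK$ and $F\in L^2$ we have $\E[(\zeta\circ\tau_l)F\mid\cP]=\E[(\zeta\circ\tau_l)\Pi_lF\mid\cP]$. Therefore
\[
\sum_l\E\bigl|\E[(\zeta\circ\tau_l)F\mid\cP]\bigr|^2\le\|\zeta\|_\infty^2\|F\|_{L^2}^2 .
\]
By stationarity, the quantities $s_{kj}=|\E[V_k'\otimes\tilde V_j\mid\cP]|$ satisfy $\sum_j\E s_{kj}^2\le C(\ve')$. By \eqref{M} and the Cauchy--Schwarz inequality, the modified sum \eqref{fl} is at most
\[
C\,\E\sum_j\|M_{kj}\|_2^2\,s_{kj}\le C(\ve')\,\delta a_k^2 .
\]
Inserting these bounds in \eqref{R2}, we get $\mathcal R\le(C\ve'+C(\ve')\delta)N$.

\emph{Step (iv).} Adding $\sqrt\eta\,G$ moves each of $\mu$ and $\Gamma\mu$ by at most $\sqrt{\eta N}$ in $\cW$. Also $\|C_*\|\le C$. So \eqref{G3} gives
\[
\E\,\cW^2(\mu,\Gamma\mu)\le8\eta N+C\mathcal R .
\]
Choose first $\eta$, then $\ve'$, and then $\delta$ small.
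\end{proof}

\begin{proof}[Proof of Theorem A(i)]
For a stationary $\fe$-valued sequence $X$ with conditional law $\mu^X$ given $\cP$, put
\[
\mathcal D_\Lambda(X)=\bigl(\E\,\rho_\Lambda(\mu^X,\Gamma\mu^X)^2\bigr)^{1/2}.
\]
This quantity does not change when a $\cP$-measurable sequence is added to $X$. By \eqref{G1}, $|\mathcal D_\Lambda(X)-\mathcal D_\Lambda(X')|\le2\nn{X-X'}$. By \eqref{tail} and Lemmas \ref{stab} and \ref{approx}, it suffices to prove $\mathcal D_{\Lambda_t}(P_rW(t)X)\to0$ for fixed $r$ and elementary $X$.

Apply Proposition \ref{clt} with $N=r|\Lambda_t|$ and $A_k=(P_r\check b_t(x-k))_{x\in\Lambda_t}$. The norm $\|A\|$ is bounded by \eqref{bt}, and $\sup_k\|A_k\|_2\to0$ by \eqref{spread}.
\end{proof}

\section{Convergence of the covariance}

In this section $(\Lambda_t)$ is subballistic, and $t$ runs through an arbitrary fixed sequence tending to infinity.

\subsection{From fixed to growing windows}

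Let $Q(y)$, $y\in\Z^d$, be random $r\times r$ matrices. Form the block matrix $Q_\Lambda=(Q(x-x')\circ\tau_{x'})_{x,x'\in\Lambda}$, and put $N_\Lambda(Q)=|\Lambda|^{-1}\E\|Q_\Lambda\|_1$. Then
\begin{equation}\label{N}
N_\Lambda(Q)\le\sum_y\E\|Q(y)\|_1,\qquad N_\Lambda(Q)^2\le r\sum_{y\in\Lambda-\Lambda}\E\|Q(y)\|_2^2 .
\end{equation}
If $Q$ and $Q'$ are the conditional correlation matrices of sequences $X$ and $X'$, then
\begin{equation}\label{Ncont}
N_\Lambda(Q-Q')\le\nn{X-X'}\,(\nn X+\nn{X'}).
\end{equation}
Let $\Phi_L(y)=|B_L\cap(B_L+y)|/|B_L|$. This function is positive definite and $\Phi_L(0)=1$, so $N_\Lambda(\Phi_LQ)\le N_\Lambda(Q)$. Put $Q_t^r=P_rQ_tP_r$ and $Q^r_\infty=P_r\check q_\infty P_r$.

\begin{lemma}\label{far}
$\lim_{L\to\infty}\limsup_{t\to\infty}N_{\Lambda_t}\bigl((1-\Phi_L)Q_t^r\bigr)=0$.
\end{lemma}

\begin{proof}
By \eqref{Ncont} and Lemmas \ref{stab} and \ref{approx}, we may replace $Y^\circ$ by an elementary field. By \eqref{bt}, each entry of $Q_t^r(y)$ is then a finite sum of terms
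\begin{equation}\label{J}
J_t(y)=\sum_k\check f_t(y-k)\,\check f'_t(-k)\,F\circ\tau_k .
\end{equation}
Here $F$ is an entry of $\bar V_0$, and $f_t,f'_t$ are matrix elements of $b_t$. Let $\sigma_F$ be the spectral measure of $F$ for the shifts. The spectral theorem gives
\begin{equation}\label{Jspec}
\E|J_t(y)|^2=\int|\check g_{t,\beta}(y)|^2\,\sigma_F(d\beta),\qquad g_{t,\beta}(\theta)=f_t(\theta)\overline{f'_t(\theta+\beta)} .
\end{equation}
The functions $g_{t,\beta}$ are uniformly bounded. By \eqref{N} and Fatou's lemma, it is enough to show that for each $\beta$
\begin{equation}\label{each}
\lim_{L\to\infty}\limsup_{t\to\infty}\sum_{y\in\Lambda_t-\Lambda_t}(1-\Phi_L(y))^2\,|\check g_{t,\beta}(y)|^2=0 .
\end{equation}

Uniformly in $t$, the function $g_{t,\beta}$ is approximated in $L^2(d\theta)$ by finite sums of terms $e^{it\phi}g$. Here
\[
\phi(\theta)=\omega_j(\theta)-\omega_{j'}(\theta+\beta),
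\]
and $g$ is supported in one component of the domain of analyticity of $\phi$. If $\phi$ is constant there, then $|(e^{it\phi}g)^\vee|=|\check g|$ does not depend on $t$. In this case \eqref{each} holds for this term because $\Phi_L\to1$ pointwise. Otherwise it holds by Lemma \ref{vel}(iii).
\end{proof}

\begin{pro}\label{suff}
Under {\bf E0} and {\bf P2}, $\rho_{\Lambda_t}(\Law Y^\circ(t),\mu_\infty)\to0$.
\end{pro}

\begin{proof}
We have $\E Q_t(y)=\check q_t(y)$. By Lemma \ref{dens}, the constants in {\bf P2} are therefore the matrix elements of $\check q_\infty(y)$. By \eqref{N},
\begin{align*}
N_{\Lambda_t}(Q_t^r-Q_\infty^r)\le{}&\sum_{y\in B_{2L}}\E\|Q_t^r(y)-Q^r_\infty(y)\|_1\\
&+N_{\Lambda_t}\bigl((1-\Phi_L)Q_t^r\bigr)+N_{\Lambda_t}\bigl((1-\Phi_L)Q^r_\infty\bigr).
\end{align*}
The first term tends to $0$ as $t\to\infty$, and the second is controlled by Lemma \ref{far}. For a Hermitian density $q$, splitting into positive and negative parts gives $N_\Lambda(\check q)\le\int\|q\|_1d\theta$. So the third term tends to $0$ as $L\to\infty$, uniformly in $t$, by Fej\'er's theorem in $L^1$. Hence $N_{\Lambda_t}(Q^r_t-Q^r_\infty)\to0$ for each $r$.

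Let $\mu$ be the conditional law of $Y^\circ(t)$ given $\cP$. By \eqref{G2} and \eqref{tail}, $\E\,\rho_{\Lambda_t}(\Gamma\mu,\mu_\infty)^2\to0$. Theorem A(i) allows us to replace $\Gamma\mu$ by $\mu$. The proposition follows from the convexity of $\cW^2$.
\end{proof}

Since $Y(t)=W(t)\bar Y+Y^\circ(t)$, we conclude that under {\bf E0} and {\bf P2}
\begin{equation}\label{upper}
\rho_{\Lambda_t}(\mu_t,\mu_\infty)\le\nn{W(t)\bar Y}+o(1).
\end{equation}
This proves the sufficiency in Theorem A(ii).

To obtain convergence in $\cE$ under {\bf P1}--{\bf P2}, extend an optimal coupling on $B_L$ to the whole space. By Lemma \ref{stab}, the cost outside $B_L$ is at most $C\sum_{k\notin B_L}(1+|k|^2)^\alpha$, uniformly in $t$. Let $t\to\infty$ and then $L\to\infty$. The invariance of $\mu_\infty$ follows because $W(s)$ is continuous on $\cE$.

\subsection{Proof of Theorem B}

In (i) and (ii) we may replace $Y^\circ$ by an elementary field. Then
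\[
q_t-q_\infty=\sum_{j\ne j'}e^{it(\omega_j-\omega_{j'})}p_jbb^*p_{j'}^* .
\]
Each term is supported where $\omega_j\ne\omega_{j'}$. By {\bf E}, it vanishes on every component on which its phase is constant. Lemma \ref{vel}(iii) gives $\E Q_t(y)\to\check q_\infty(y)$ in the sense of matrix elements. It remains to show that $\E|J_t(y)|^2\to0$ when $F$ in \eqref{J} is replaced by $F-\E F$.

(i) The coefficients $c_k=\check f_t(y-k)\check f_t'(-k)$ satisfy $\sum|c_k|\le C$, and $\sup|c_k|\to0$ by \eqref{spread}. Mixing means that ${\rm Cov}(F\circ\tau_k,F)\to0$ as $|k|\to\infty$. Hence
\[
\sum_{k,k'}c_kc_{k'}{\rm Cov}(F\circ\tau_k,F\circ\tau_{k'})\to0 .
\]

(ii) Let $\mathcal B$ be the set of $\beta$ for which some function $\omega_j(\theta)-\omega_{j'}(\theta+\beta)$ is constant on a nonempty open set. Let $\beta\in\mathcal B$. By {\bf E1} we can choose $\theta$ from a fixed countable dense set so that $\theta+\beta$ is a nondegenerate, and so isolated, solution $\theta'$ of $\nabla\omega_{j'}(\theta')=\nabla\omega_j(\theta)$. Thus $\mathcal B$ is countable, and the hypothesis gives $\sigma_{F-\E F}(\mathcal B)=0$. For $\beta\notin\mathcal B$, Lemma \ref{vel}(iii) gives $\check g_{t,\beta}(y)\to0$. Now use \eqref{Jspec} and dominated convergence.

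(iii) Let $\xi$ be finite-valued and $\cP$-measurable, and let $\zeta$ be a finite-valued function of finitely many cells. Fix $L$, and take an integer $s$ large compared with $L$ and with this set of cells. The chain rule for entropy gives
\begin{align*}
|B_N|\Ent(\zeta\mid\mathcal T_L)&\le\Ent\bigl((\zeta\circ\tau_{sk})_{k\in B_N}\mid\mathcal T\bigr)\\
&\le\Ent\bigl((\xi\circ\tau_{sk})_{k\in B_N}\bigr)+|B_N|\Ent(\zeta\mid\xi,\mathcal T).
\end{align*}
Divide by $|B_N|$ and let $N\to\infty$, using \eqref{zero}. Then let $L\to\infty$. We get $\Ent(\zeta\mid\mathcal T)\le\Ent(\zeta\mid\xi,\mathcal T)$. So $\xi$ is conditionally independent of every such $\zeta$ given $\mathcal T$, and hence is $\mathcal T$-measurable. \qed

\section{The entropy obstruction}

Let $\gamma$ be a homogeneous centred Gaussian measure with a spectral density $q$. Call a family $\zeta_t$ of random vectors \emph{slow} if it is bounded in $L^2$ and $\zeta_t$ is a function of $(\xi\circ\tau_k)_{k\in B_{Ct}}$, for one constant $C$ and one finite-valued $\cP$-measurable $\xi$. The next lemma uses the standard entropy bound for the bias of a data-dependent choice; cf.\ \cite{RZ}.

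\begin{lemma}\label{ent}
Let $I\subset\Z^d$ be finite, and let $F$ be an $\ell$-Lipschitz map from $\fe^I$ to a Hilbert space with $\int F\,d\gamma=0$. For every slow family and every $c>0$,
\[
|\E(\zeta_t,F(Y(t)))|\le\ell\,|I|^{1/2}\|\zeta_t\|_{L^2}\,\rho_{B_{ct}}(\mu_t,\gamma)+o(1).
\]
\end{lemma}

\begin{proof}
Put $\Lambda=\{x:x+I\subset B_{ct}\}$ and $\ell'=\ell|I|^{1/2}$. For $s=(s_x)_{x\in\Lambda}$, the function
\[
\Psi_s(Y)=\sum_{x\in\Lambda}(s_x,F(\tau_xY))
\]
is $\ell'|s|$-Lipschitz on $\fe^{B_{ct}}$. Take $\mathbf s=(\zeta_t\circ\tau_x)_{x\in\Lambda}$. By stationarity, the left side of the lemma equals $|\Lambda|^{-1}|\E\Psi_{\mathbf s}(Y(t))|$.

On an extension of the probability space, couple $Y(t)$ optimally on $B_{ct}$ with a field $G$ of law $\gamma$. Replacing $Y(t)$ by $G$ produces the first term on the right, since $|B_{ct}|/|\Lambda|\to1$. It remains to prove $\E\Psi_{\mathbf s}(G)=o(t^d)$.

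Given $\ve>0$, write $G=G'+G''$, where $G'$ is a Gaussian sequence with density $q\,1_{\{\tr q\le M\}}$ and $\E|G''[0]|^2\le\ve^2$. For nonrandom $s$ put $\Psi'_s=\Psi_s(G')-\E\Psi_s(G')$. Then
\[
|\E\Psi_{\mathbf s}(G)-\E\Psi'_{\mathbf s}|\le C\ve t^d .
\]
The covariance operator of $G'$ is at most $M$. By Gaussian concentration, $\E e^{\lambda\Psi'_s}\le e^{\lambda^2M\ell'^2|s|^2/2}$ for all real $\lambda$. Let $p$ be the probability mass function of $\mathbf s$. Summing over the values of $\mathbf s$, we obtain
\[
\E\Bigl[p(\mathbf s)\exp\bigl(\lambda\Psi'_{\mathbf s}-\tfrac12\lambda^2M\ell'^2|\mathbf s|^2\bigr)\Bigr]\le1 .
\]
Jensen's inequality gives $\lambda\,\E\Psi'_{\mathbf s}\le\Ent(\mathbf s)+C\lambda^2Mt^d$. By \eqref{zero}, $\Ent(\mathbf s)=o(t^d)$. Taking small $\lambda$ of both signs yields $\E\Psi'_{\mathbf s}=o(t^d)$.
\end{proof}

\begin{proof}[End of the proof of Theorem A]
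\emph{Step (i): the conditional mean.} Let $\ve>0$. Approximate $\bar Y$ as in Lemma \ref{approx}, and in \eqref{bt} drop the terms with $k\notin B_{Ct}$, using \eqref{LR}. This gives a slow family $\zeta_t$ that lies within $\ve$ of $(W(t)\bar Y)[0]$ in $L^2$ for large $t$. Since $\zeta_t$ is $\cP$-measurable,
\[
\E(\zeta_t,Y(t)[0])=\E\bigl(\zeta_t,(W(t)\bar Y)[0]\bigr)\ge\|\zeta_t\|_{L^2}\bigl(\|\zeta_t\|_{L^2}-\ve\bigr).
\]
Apply Lemma \ref{ent} with $F(Y)=Y[0]$. As $\ve$ is arbitrary, we get
\begin{equation}\label{lower}
\rho_{B_{ct}}(\mu_t,\gamma)\ge\nn{W(t)\bar Y}-o(1)\qquad\text{for every }c>0 .
\end{equation}
Together with \eqref{upper}, the diagonal argument used for \eqref{diag}, and Lemma \ref{stab}, this proves (iii). If $\mu_t$ equilibrates to $\gamma$, then \eqref{diag}, \eqref{lower} and Lemma \ref{stab} give $\bar Y=0$. This is {\bf P1}.

\emph{Step (ii): the conditional covariance.} Suppose again that $\mu_t$ equilibrates to $\gamma$, so that $Y_0=Y^\circ$. Put
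\[
F(Y)=(Y[y],z')(Y[0],z)-{\rm const},\qquad X_t=\E[F(Y(t))\mid\cP],
\]
with the constant chosen so that $\int F\,d\gamma=0$. We must show $\E|X_t|\to0$.

Replace $Y_0$ by an elementary field. In the resulting sums \eqref{J}, replace the entries of $\bar V_0$ by uniformly close finite-valued $\cP$-measurable functions, and drop the terms with $k\notin B_{Ct}$. This gives a slow family $X'_t$ with $\limsup\E|X_t-X_t'|\le\ve$. The family $\zeta_t=\operatorname{sign}X'_t$ is slow as well, and
\[
\E|X_t|\le\E\,\zeta_tF(Y(t))+2\ve+o(1).
\]
Truncate both linear factors of $F$ at a high level and recentre. This gives a Lipschitz function $F'$ with $\int F'd\gamma=0$ and $\int|F-F'|\,d\gamma\le\ve$. On the cells $0,y$ we have $\mu_t\to\gamma$ in $\cW$, so $\limsup\E|(F-F')(Y(t))|\le\ve$. Lemma \ref{ent} and \eqref{diag} give $\E\,\zeta_tF'(Y(t))\to0$. Hence $\limsup\E|X_t|\le3\ve$, which proves {\bf P2}. By \eqref{upper}, $\gamma=\mu_\infty$.
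\end{proof}

\section{Sharpness: proof of Theorem C(i), (ii)}

Part (iii) is proved in Appendix B.

(i) Put $b=\hat U$. Choose an index $j$, a vector $v_*\in\R^d$ and a set $O$ of positive measure on which $p_jb\ne0$ and $|\nabla\omega_j-v_*|\le c/4$. Define linear functionals on the complexified cell space by
\[
\ell_t(\theta)z=1_O(\theta)\,e^{-it\omega_j(\theta)}\,(p_jz,p_jb).
\]
They are uniformly bounded, and $\ell_tb_t=h:=1_O|p_jb|^2$ does not depend on $t$. Hence
\begin{equation}\label{rec}
\sum_y\check\ell_t(x-y)\,Y(t)[y]=\sum_k\check h(x-k)\,\xi_k .
\end{equation}
Since $\check h(0)>0$, Cram\'er's theorem shows that the real part of the right side is not Gaussian. Its law does not depend on $x$. It lies at a positive distance $\delta_0$ in $\cW$ from the closed set of Gaussian laws on $\R$.

Let $\mathcal X_t$ be the set of $x\in\Z^d$ with $|x+tv_*|\le ct/2$. Lemma \ref{vel}(i) gives
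\[
\sup_{x\in\mathcal X_t}\sum_{y\notin B_{ct}}\|\check\ell_t(x-y)\|^2\to0 .
\]
The covariance operator of $Y(t)$ is uniformly bounded on $\ell^2$. So restricting the left side of \eqref{rec} to $y\in B_{ct}$ changes it by $o(1)$ in $L^2$, uniformly in $x\in\mathcal X_t$.

Now couple $Y(t)$ with any Gaussian field $G$, and apply the restricted sum to $G$. Its real part is Gaussian for each $x$. Convolution with $\check\ell_t$ is uniformly bounded on $\ell^2$, so
\[
|\mathcal X_t|\,(\delta_0-o(1))^2\le C\,\E\sum_{y\in B_{ct}}|Y(t)[y]-G[y]|^2 .
\]
Both $|\mathcal X_t|$ and $|B_{ct}|$ are of order $t^d$, and the first claim follows.

If {\bf E0} fails, choose $j$, $O$ and $U$ so that $\omega_j$ is constant and $p_j\hat U\ne0$ on $O$. Then $\|\check\ell_t(y)\|$ does not depend on $t$. The same argument, with $x=0$ and a large fixed cube, proves the second claim.

(ii) Suppose that $\omega_j-\omega_{j'}=c\ne0$ on a set $O$ of positive measure. We may assume $O\cap(-O)=\emptyset$. On $O$ choose measurable eigenvectors $z(\theta)$, $z'(\theta)$ of $w_t(\theta)$ with these two frequencies, orthonormal in the energy product. Let $U\in\cE_0$ be the real state whose transform equals $z+z'$ on $O$ and vanishes outside $O\cup(-O)$. Let $Z\in\cE_0^*$ be the energy product with $U$. By Parseval's identity,
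\[
I_t(U,Z):=\sum_k\langle W(t)\tau_{-k}U,Z\rangle^2=2\,{\rm mes}(O)\,|1+e^{ict}|^2 ,
\]
and this has no limit.

If one argument has a bounded Bloch transform, then $I_t^{1/2}$ is Lipschitz in the other argument, uniformly in $t$. We can therefore replace first $U$ and then $Z$ by smooth compactly supported ones, so that $I_t$ still has no limit. For the data \eqref{iid} with standard normal $\xi_k$, the variable $\langle Y(t),Z\rangle$ is centred Gaussian with variance $I_t(U,Z)$. Its law does not converge. \qed

\section{Appendix A: Dynamics}

Let $\varphi$ be a function on $\R^d$ with Lipschitz constant at most $\ve_1=\ve/2$, where $\ve$ is as in {\bf R1}. Consider the norm $(\sum e^{2\varphi(k)}|Y[k]|^2)^{1/2}$. Differentiating the energy with weight $e^{2\varphi}$ shows that the free Klein--Gordon group has norm at most $Ce^{C|t|}$. The lattice part of the generator is bounded in this norm. So are $S$ and $S^*$, by {\bf R1} and Young's inequality. Hence $W(t)$ is a group of norm at most $Ce^{C|t|}$.

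The choice $\varphi=\frac\alpha2\log(M+|x|^2)$, with $M$ large, defines $W(t)$ on $\cE$. The choice $\varphi=\ve_1|x|$ gives
\begin{equation}\label{LR}
|(W(t)U)[k]|\le Ce^{C|t|-\ve_1|k|}\,\|U\|_{\cE_0}
\end{equation}
for states $U$ supported in a fixed cube.

By {\bf R2} and the boundedness of $S$, the conserved energy is equivalent to $\|Y\|^2_{\cE_0}$. Thus $W(t)$ is uniformly bounded on $\cE_0$.

The transform $Y\mapsto\hat Y$ maps the complexification of $\cE_0$ unitarily onto $\int^\oplus\fe_\theta\,d\theta$. Here $\fe_\theta$ is the subspace of the complexified cell space on which $e^{iy\theta}\psi(y)$ is periodic. After multiplication by $e^{iy\theta}$, the fibres of $\cH$ are
\[
\tilde\cH(\theta)=\begin{pmatrix}(i\nabla_y+\theta)^2+m_0^2&\tilde S(\theta)\\ \tilde S(\theta)^*&\omega_*^2(\theta)\end{pmatrix}
\]
on $L^2(\R^d/\Z^d)\oplus\C^n$, as in \cite{DK}, where
\[
\omega_*^2=\nu_0^2+2\sum_i(1-\cos\theta_i),\qquad\tilde S(\theta)u=\sum_ke^{i(k+y)\theta}R(k+y)\cdot u .
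\]
They have compact resolvent and eigenvalues $\omega_l^2(\theta)$, which gives \eqref{wt}.

The $p_j(\theta)$ are orthogonal in the energy product of $\fe_\theta$, which is equivalent to $(\cdot,\cdot)$ uniformly in $\theta$. Hence the partial sums of \eqref{wt} are uniformly bounded. They converge strongly for each $\theta$, uniformly in $t$. We extend $w_t$ and $p_j$ by zero to $\fe_\theta^\perp$.

\section{Appendix B: Bloch bands}

By {\bf R1}, $\tilde\cH(\theta)$ is a self-adjoint analytic family of type (A) for $\theta\in\R^d$. Locally, its lowest eigenvalues are those of an analytic Hermitian matrix. Outside a proper analytic subset they have constant multiplicities and are analytic. So each $\omega_l$ is analytic on an open set of full measure \cite{Wil}, \cite[Appendix B]{DK}.

Along any line in $\R^d$, all eigenvalues can be represented by countably many functions that are analytic on the whole line \cite[Theorem VII.3.9]{Kato}.

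\begin{lemma}
If $\nabla\omega_l=v_*$ on a set of positive measure, then $v_*=0$, and some $\lambda>0$ is an eigenvalue of $\tilde\cH(\theta)$ for all $\theta$. In particular, under {\bf E0} the level sets of $\nabla\omega_l$ are null.
\end{lemma}

\begin{proof}
By analyticity, $\omega_l$ is affine near some point $\theta_0$. Consider a line $\theta_0+se$. One of the analytic branches equals $(\omega_l(\theta_0)+s\,v_*\cdot e)^2$ for uncountably many $s$, and hence for all $s$. If $v_*\cdot e\ne0$, this branch has a zero, contrary to {\bf R2}. So $v_*=0$, and $\lambda=\omega_l^2(\theta_0)$ is an eigenvalue along every line through $\theta_0$. Then some band is constant on a set of positive measure, so {\bf E0} fails.
\end{proof}

\begin{proof}[Proof of Theorem C(iii)]
Suppose that $\|S\|<1$ and that $\lambda$ is an eigenvalue for all $\theta$. At each of the points $\theta=(s,0,\dots,0)$, $s=0,\pi/2,\pi$, it lies at distance less than $1$ from the spectrum for $R=0$. At these points the free field eigenvalues belong to
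\[
m_0^2+4\pi^2\Z,\qquad m_0^2+\pi^2/4+2\pi^2\Z,\qquad m_0^2+\pi^2+4\pi^2\Z ,
\]
and the free lattice eigenvalues are $\nu_0^2$, $\nu_0^2+2$, $\nu_0^2+4$. At two of the three points, the nearby free eigenvalues are of the same type. They differ by at least $2$, which is a contradiction.

For the couplings $gR$, choose $\theta'$ and $\theta''$ at which the free spectra are disjoint. At each of these points the eigenvalues are given by countably many analytic functions of $g\in\R$. A flat band forces a function from the first family to meet one from the second. Any two such functions differ at $g=0$, so this happens for at most countably many $g$.

Finally, fix $0<\lambda<\min(m_0^2,\nu_0^2)$. Let $R_0(x)=e^{-|x|^2}$, let $\mathsf R_0$ be its Fourier transform on $\R^d$, and put
\[
a(\theta)=\bigl(\omega_*^2(\theta)-\lambda\bigr)^{1/2}\Bigl(\sum_{k\in\Z^d}\frac{|\mathsf R_0(\theta+2\pi k)|^2}{|\theta+2\pi k|^2+m_0^2-\lambda}\Bigr)^{-1/2}.
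\]
This function is positive, even, periodic and analytic. Let the first component of $R$ be $\sum_k\check a(k)R_0(x-k)$, and let the other components vanish. Then $R$ is real, smooth and exponentially decaying. By construction, the Schur complement
\[
-\Delta_L+\nu_0^2-\lambda-S^*(-\Delta+m_0^2-\lambda)^{-1}S
\]
vanishes on the first component and is positive on the others. Hence $\cH\ge\lambda$, and $\lambda$ is an eigenvalue of every fibre.
\end{proof}

\end{document}
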